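\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ADV}{\mathrm{ADV}}

\title{Resistive algorithms for the $k$-server problem:\\ failure on general metrics and a sharp bound on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coppersmith, Doyle, Raghavan and Snir asked in 1990 whether their \emph{resistive algorithm} for the $k$-server problem has, on every metric space, a competitive ratio depending on $k$ alone. We show that it does not. For every $k\ge14$, there is a space with $k+7$ points on which the algorithm is not competitive at all, even against an oblivious adversary. This also disproves their lazy adversary conjecture. We then prove that the electrical rule is nearly optimal on graphs with few cycles, provided that the network is fixed in advance. On a metric graph with $\beta$ independent cycles it is $(k+\beta)$-competitive against adaptive online adversaries, and this analysis is sharp for large $k$. On the circle, the bound for memoryless algorithms thus drops from $2k$ to $k+1$, while the lower bound is $k$.
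\end{abstract}

\section{Introduction}

This work is about memoryless randomised algorithms for the $k$-server problem. In this problem, due to Manasse, McGeoch and Sleator \cite{MMS90}, $k$ servers occupy points of a metric space $(M,d)$. Requests arrive one at a time, and each must be served by moving a server to the requested point, at a cost equal to the distance travelled. The requests are issued by an adversary, who serves them with $k$ servers of its own. An \emph{oblivious} adversary fixes the whole sequence in advance and serves it optimally. An \emph{adaptive online} adversary sees the past moves of the algorithm, but has to serve each request before the algorithm does. Writing $\ALG_N$ and $\ADV_N$ for the two costs after $N$ requests, we call the algorithm \emph{$\alpha$-competitive} against a class of adversaries if
\begin{align}\label{eq competitive}
\E[\ALG_N]\le\alpha\,\E[\ADV_N]+b
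\end{align}
for all $N$ and all adversaries in the class, where $b$ may depend on the space and on the initial positions. Against adaptive online adversaries, no ratio below $k$ is possible once $M$ has more than $k$ points \cite{RS94,CDRS93}. The work function algorithm, long known to be $(2k-1)$-competitive \cite{KP95}, was recently proved to attain the ratio $k$ \cite{CKZ26}. It has to keep a large amount of information about the past.

An algorithm is \emph{memoryless} if the law of the server that moves depends only on the current positions and on the request. Two such algorithms are defined on all metric spaces and go back to the early days of the subject. The first is the Harmonic algorithm of Raghavan and Snir \cite{RS94}, which selects a server with probability inversely proportional to its distance to the request. Its ratio is at least $k(k+1)/2$. Bartal and Grove \cite{BG00} proved the upper bound $O(2^k\log k)$, which Huang \cite{H26} has just improved to $2k^4$.

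The second is the \emph{resistive algorithm} of Coppersmith, Doyle, Raghavan and Snir \cite{CDRS90,CDRS93}. At each request, it builds on the $k$ servers and the requested point an electrical network whose effective resistances fit the distances, and it selects a server with probability proportional to the conductance joining it to the request. When the fit is always exact, as on trees, the algorithm is $k$-competitive. For a general metric space, its authors could handle only a \emph{lazy} adversary, who starts from the same positions as the algorithm and pays for a move only when the two configurations agree. They obtained the ratio $2k-1$ in this case. They asked for a proof that the ratio is bounded by a function of $k$ on every metric space, and stated the \emph{lazy adversary conjecture}: the lazy adversary is the worst one for the resistive algorithm. This would give a memoryless algorithm with a linear ratio on all metric spaces. Peserico \cite{P04} showed that lazy adversaries need not be the worst ones for memoryless algorithms in general. As far as we know, the questions on the resistive algorithm itself have remained open.

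In the first part of the paper, we answer both in the negative. We construct a periodic sequence of requests to $14$ points on which the resistive algorithm uses only $7$ of its servers, with probability one and however large $k$ is. The reason is that the network is recomputed at each request. The unused servers are always connected to the active ones, but the points where they are connected keep changing, and the sequence avoids these points at every step.

In the second part, we fix the network once and for all. The space is a metric graph, regarded as a circuit, and a request is served by the first server hit by a random walk started from it. The method of \cite{CDRS93} bounds the ratio of this rule by $k$ times the largest quotient of a distance by the corresponding effective resistance. This gives $2k$ on the circle, the best memoryless bound there that we know of, and it can give as much as $(\beta+1)k$ on a graph with $\beta$ independent cycles. We prove the bound $k+\beta$. The proof adds to the potential function of \cite{CDRS93} a term built from the canonical measure of the graph \cite{CR93,Z93}. The new point is an estimate, obtained by counting the edges that leave the level sets of a harmonic function, which shows that this term pays for the gap between distances and resistances.

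Section \ref{se general} describes the resistive algorithm and gives the counterexample. Section \ref{se graphs} treats metric graphs. Some facts on electrical networks are collected in the Appendix.

\paragraph{Notations}
A \emph{network} on a finite set $V$ is a symmetric family $c=(c_{vw})_{v\ne w}$ of nonnegative conductances. It is \emph{connected} if the pairs with $c_{vw}>0$ form a connected graph. In this case $R(v,w)$ denotes the effective resistance between $v$ and $w$, which is a metric on $V$. We set
\begin{align*}
\Delta f(v):=\sum_{w\ne v}c_{vw}\big(f(w)-f(v)\big),\qquad
\kappa(v):=1-\frac12\sum_{w\neq v}c_{vw}R(v,w).
\end{align*}
We use Foster's identity, see \cite{LP16},
\begin{align}\label{eq foster}
\sum_{\{v,w\}}c_{vw}R(v,w)=|V|-1,
\end{align}
and the following known identity, whose proof is recalled in Lemma \ref{le electrical}:
\begin{align}\label{eq laplacian R}
\Delta\big[R(\cdot,z)\big](v)=2\cdot\1_{\{v=z\}}-2\kappa(v),\qquad v,z\in V.
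\end{align}
A \emph{configuration} is a $k$-tuple $X=(x_1,\dots,x_k)$ of points of $M$, and we also write $X$ for the set of its entries. The algorithms below do not move when the request is in $X$.

\section{The resistive algorithm on general metric spaces}\label{se general}

\subsection{The algorithm and the main result}

Let $Y$ be a finite subset of $M$ with at least two points. In general, no network on $Y$ has $R=d$. We say that a connected network on $Y$ is \emph{fitted} if, for all $y\ne z$ in $Y$,
\begin{align}\label{eq fitted}
R(y,z)\le d(y,z),\quad\text{ with equality whenever }c_{yz}>0.
\end{align}
This is the \emph{generalized resistive inverse} of \cite{CDRS93}. The next statement comes from that paper, and we include its short proof in Appendix \ref{se proof fitted}.

\begin{Proposition}\label{pr fitted}
There is exactly one fitted network on $Y$.
\end{Proposition}

The \emph{resistive algorithm} starts with its servers at distinct points. Given the configuration $X$ and a request $r\notin X$, it computes the fitted network $c$ on $X\cup\{r\}$, and moves the server at $x_j$ to $r$ with probability
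\begin{align}\label{eq rule}
\frac{c_{rx_j}}{c_{rx_1}+\dots+c_{rx_k}}.
\end{align}
The servers then remain at distinct points. Our first result is the following.

\begin{Theorem}\label{th counterexample}
There is a constant $B$ with the following property. For every $k\ge14$, there exist a metric space with $k+7$ points, an initial configuration and a periodic sequence of requests such that, for all $N\ge1$,
\begin{enumerate}
\item the resistive algorithm pays exactly $N$ on the first $N$ requests, almost surely,
\item these requests can be served from the same initial configuration at a total cost of at most $B$.
\end{enumerate}
\end{Theorem}

The proof is completed in Section \ref{se proof counterexample}. The sequence is deterministic, so \eqref{eq competitive} fails for all $\alpha$ and $b$ against an oblivious adversary. Since the ratio against lazy adversaries is finite \cite{CDRS90,CDRS93}, we obtain at once:

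\begin{Corollary}
For $k\ge14$, the resistive algorithm is not competitive on general metric spaces, against oblivious or adaptive online adversaries, and the lazy adversary conjecture is false.
\end{Corollary}

\begin{Remark}
i) Only $14$ points are ever requested. The algorithm therefore remains non-competitive when it has arbitrarily many servers and the adversary has only $14$.

\noindent ii) For $k=2$ the resistive algorithm is $2$-competitive on every metric space \cite{CDRS93}. We do not settle the cases $3\le k\le13$, and our example is not Euclidean.
\end{Remark}

\subsection{Proof of the non-competitiveness}

We have to show that certain conductances of the fitted networks are exactly zero. We do this without computing these networks in full.

\subsubsection{Preliminary properties of fitted networks}

\begin{Lemma}\label{le between}
Let $c$ be the fitted network on $Y$, and let $y,w,z\in Y$ be distinct points with $d(y,z)=d(y,w)+d(w,z)$. Then $c_{yz}=0$.
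\end{Lemma}

\begin{proof}
If $c_{yz}>0$, then \eqref{eq fitted} and Lemma \ref{le electrical} ii) give
\[
d(y,z)=R(y,z)<R(y,w)+R(w,z)\le d(y,w)+d(w,z),
\]
which is a contradiction.
\end{proof}

\begin{Lemma}\label{le bipartite}
Let $Y$ be the disjoint union of two nonempty sets, of sizes $a$ and $b$, and put $m=a+b-1$. Assume that distinct points are at distance $2$ if they lie in the same set, and at distance $1$ otherwise. Then, in the fitted network on $Y$, the effective resistance between two distinct points is
\[
\begin{cases}
1&\text{if they lie in different sets,}\\
2a/m&\text{if both lie in the set of size }a,\\
2b/m&\text{if both lie in the set of size }b.
\end{cases}
\]
\end{Lemma}

\begin{proof}
Give the conductance $\sigma=m/(ab)$ to the $ab$ pairs joining the two sets, and $0$ to the other pairs. By symmetry these $ab$ pairs have the same effective resistance, which equals $1$ by \eqref{eq foster}. Let $y\ne z$ lie in the set of size $a$. The function equal to $1$ at $y$, to $-1$ at $z$ and to $0$ elsewhere is harmonic off $\{y,z\}$, and sends a current $b\sigma$ from $y$ to $z$. Hence $R(y,z)=2/(b\sigma)=2a/m\le2$. The other set is treated in the same way. The network thus satisfies \eqref{eq fitted}, and it is the fitted network by Proposition \ref{pr fitted}.
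\end{proof}

\subsubsection{The metric space}

Let $U=\{u_1,\dots,u_7\}$, $V=\{v_1,\dots,v_7\}$ and $O=\{o_1,\dots,o_{k-7}\}$ be disjoint sets, and let $M=U\cup V\cup O$. We give the points $u_i$ and $v_i$ the \emph{height} $h(u_i)=h(v_i)=h_i$, where
\begin{align*}
(h_1,\dots,h_7):=(0,\ 0.58,\ 0.72,\ 0.82,\ 0.89,\ 0.95,\ 1).
\end{align*}
Apart from $0\le h_i\le 1$ and $h_1=0$, we use two properties of these numbers:
\begin{align}
&h_1+\dots+h_7<5,\label{eq height 1}\\
&\sum_{j<i}(h_i-h_j)>\frac{2i}{7},\qquad 2\le i\le7.\label{eq height 2}
\end{align}
The sum in \eqref{eq height 1} is $4.96$, and \eqref{eq height 2} is read from the following table.
\[
\begin{array}{c|cccccc}
i&2&3&4&5&6&7\\ \hline
\sum_{j<i}(h_i-h_j)&0.58&0.86&1.16&1.44&1.74&2.04\\
7\sum_{j<i}(h_i-h_j)&4.06&6.02&8.12&10.08&12.18&14.28
\end{array}
\]
Given a parameter $H\ge1$, we define the distances between distinct points by
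\begin{align*}
&d(u_i,v_j)=1,\qquad d(u_i,u_j)=d(v_i,v_j)=2,\qquad d(o_l,o_{l'})=|l-l'|,\\
&d(o_l,y)=(l-1)+H+h(y),\quad y\in U\cup V.
\end{align*}
On $U\cup V$, this is the path metric of the complete bipartite graph. For distinct $y,z\in U\cup V$, we have
\[
|d(o_1,y)-d(o_1,z)|\le1\le d(y,z)\le2\le d(o_1,y)+d(o_1,z),
\]
so $d$ is a metric on $U\cup V\cup\{o_1\}$. The other points form a path attached at $o_1$, so $d$ is a metric on $M$.

The next lemma is the main step. While the servers are transferred from $U$ to $v_1,\dots,v_7$, in this order, the requested point is never joined to $o_1$.

\begin{Lemma}\label{le key}
There exists $H_0\ge1$ such that the following holds for all $H\ge H_0$. Let $1\le i\le7$, let $U'\subset U$ have $8-i$ elements, and set $Z=U'\cup\{v_1,\dots,v_i\}$. Then $c_{v_io_1}=0$ in the fitted network on $Z\cup\{o_1\}$.
\end{Lemma}

\begin{proof}
There are finitely many pairs $(i,U')$, so we may fix one. We write $o=o_1$ and argue by contradiction. Assume that there is a sequence $H_n\to\infty$ for which the fitted networks $c^n$, with effective resistances $R^n$, satisfy $c^n_{v_io}>0$. Set
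\[
\tau_n:=\sum_{z\in Z}c^n_{oz}>0,\qquad p^n(z):=\frac{c^n_{oz}}{\tau_n},\quad z\in Z.
\]

\noindent 1. We first translate the assumption into a maximality property of $v_i$. Identity \eqref{eq laplacian R}, written at the vertex $o$ and divided by $\tau_n$, shows that
\[
\sum_{z\in Z}p^n(z)R^n(z,y)-R^n(o,y)
\]
does not depend on $y\in Z$. By \eqref{eq fitted}, we have $R^n(o,y)-h(y)\le H_n$ for all $y\in Z$, with equality at $y=v_i$. Therefore
\begin{align}\label{eq max n}
\sum_{z\in Z}p^n(z)R^n(z,y)-h(y)\le\sum_{z\in Z}p^n(z)R^n(z,v_i)-h_i,\qquad y\in Z.
\end{align}

\noindent 2. We now pass to the limit. The set $Z\cup\{o\}$ has $9$ points, so \eqref{eq foster} and \eqref{eq fitted} give $\sum_{\{y,z\}}c^n_{yz}d(y,z)=8$. Hence all conductances are at most $8$, and $\tau_n\le8/H_n$. Along a subsequence, $p^n$ converges to a probability $p$ on $Z$, and the restriction of $c^n$ to $Z$ converges to a network $c^*$.

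Eliminating $o$ by the star--mesh transformation yields the network on $Z$ with conductances
\[
\hat c^{\,n}_{yz}=c^n_{yz}+\tau_n\,p^n(y)p^n(z).
\]
Its effective resistances are still given by $R^n$, and it converges to $c^*$ as well. The network $c^*$ is connected. Otherwise, the total $\hat c^{\,n}$-conductance of some cut of $Z$ would tend to $0$. The resistance between two points on opposite sides of a cut is at least the inverse of this total, which would contradict $R^n\le2$ on $Z$.

Effective resistances are continuous on the set of connected networks. So $R^n$ converges on $Z$ to the effective resistance $R^*$ of $c^*$, and $R^*\le d$. If $c^*_{yz}>0$, then $c^n_{yz}>0$ for large $n$, so that $R^*(y,z)=d(y,z)$. Thus $c^*$ is the fitted network on $Z$, and $R^*$ is given by Lemma \ref{le bipartite} with $a=8-i$, $b=i$ and $m=7$. Setting
\[
\varphi(y):=\sum_{z\in Z}p(z)R^*(z,y)-h(y),
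\]
we deduce from \eqref{eq max n} that
\begin{align}\label{eq max}
\varphi(y)\le\varphi(v_i),\qquad y\in Z.
\end{align}

\noindent 3.a. Assume that $i=1$, so that $U'=U$. Then $R^*=2$ between distinct points of $U$, and $R^*(u_j,v_1)=1$. With $P=p(U)$, we get
\[
\varphi(v_1)=P,\qquad\varphi(u_j)=(1-P)+2\big(P-p(u_j)\big)-h_j.
\]
Using \eqref{eq height 1} and $P\le1$, we obtain
\[
\sum_{j=1}^7\big(\varphi(u_j)-\varphi(v_1)\big)=7-2P-\sum_{j=1}^7h_j>0,
\]
which contradicts \eqref{eq max}.

\noindent 3.b. Assume that $i\ge2$, and let $j<i$. We have $R^*(v_i,v_j)=2i/7$, and $R^*(z,v_j)=R^*(z,v_i)$ for all $z\notin\{v_i,v_j\}$. Hence
\[
\varphi(v_j)-\varphi(v_i)=\frac{2i}{7}\big(p(v_i)-p(v_j)\big)+h_i-h_j.
\]
Summing over $j<i$ and using \eqref{eq height 2}, we obtain
\[
\sum_{j<i}\big(\varphi(v_j)-\varphi(v_i)\big)\ge\sum_{j<i}(h_i-h_j)-\frac{2i}{7}>0,
\]
which again contradicts \eqref{eq max}.
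\end{proof}

\subsubsection{Proof of Theorem \ref{th counterexample}}\label{se proof counterexample}

We take $H=H_0$, which does not depend on $k$. The space $M$ has $k+7$ points. The initial configuration is $U\cup O$, and the requests repeat the block
\[
v_1,\dots,v_7,\ u_1,\dots,u_7.
\]

\noindent 1. Suppose that, when $v_i$ is requested, the configuration is
\begin{align}\label{eq state}
X=U'\cup\{v_1,\dots,v_{i-1}\}\cup O,\qquad U'\subset U,\quad|U'|=8-i.
\end{align}
This holds for the first request. Let $c$ be the fitted network on $X\cup\{v_i\}=Z\cup O$, where $Z=U'\cup\{v_1,\dots,v_i\}$.

For $y\in Z$ and $l\ge2$, we have $d(y,o_l)=d(y,o_1)+d(o_1,o_l)$, so $c_{yo_l}=0$ by Lemma \ref{le between}. The point $o_1$ therefore separates $Z$ from $O\setminus\{o_1\}$ in the network. It follows that the restriction of $c$ to $Z\cup\{o_1\}$ is connected and has the same effective resistances as $c$ on this set. This restriction is thus fitted, and Lemma \ref{le key} gives $c_{v_io_1}=0$. Finally, $U'$ contains a point $u$, and $d(v_i,v_j)=d(v_i,u)+d(u,v_j)$ for $j<i$. So $c_{v_iv_j}=0$, by Lemma \ref{le between} again.

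By \eqref{eq rule}, the request is almost surely served from $U'$, at cost $1$. If $i<7$, the new configuration has the form \eqref{eq state} with $i+1$ in place of $i$. If $i=7$, it is $V\cup O$. Exchanging $u_j$ and $v_j$ for all $j$ is an isometry of $M$, so the requests $u_1,\dots,u_7$ likewise cost $1$ each and bring the configuration back to $U\cup O$. The first assertion follows by induction.

\noindent 2. Since $k-7\ge7$, the first request to $v_i$ can be served by the server at $o_i$, for $i=1,\dots,7$. All points of $U\cup V$ are then covered and no other move is needed. The total cost is $\sum_{i=1}^7(i-1+H_0+h_i)\le7H_0+26=:B$.\hfill$\Box$

\section{A fixed network on a metric graph}\label{se graphs}

In this section, the networks used for different requests are all derived from a single one. We show that each independent cycle of the space then adds at most $1$ to the competitive ratio.

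\subsection{The hitting algorithm and its competitive ratio}

Let $\Gamma$ be a \emph{metric graph}: a finite connected graph with at least one edge, whose edges are intervals of positive length, endowed with the shortest path distance $d$. Requests may fall anywhere on $\Gamma$, so our upper bound applies in particular to the vertex set of a weighted graph.

A \emph{model} of $\Gamma$ is a subdivision $(V,E)$ of it without loops or parallel edges. Every finite subset of $\Gamma$ is contained in the vertex set of a model. The number of independent cycles,
\[
\beta:=|E|-|V|+1,
\]
does not depend on the model. An edge $e$ has endpoints $e^-,e^+$ and length $\ell_e$, and we give it the conductance $1/\ell_e$. By the series law, the effective resistance $R(x,y)$ does not depend on the model containing $x$ and $y$. It is a metric on $\Gamma$, and $R\le d$ by Rayleigh's monotonicity principle. In particular, $R$ is continuous.

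Let $X$ be a configuration and let $r\notin X$ be a request. Take a model containing $X$ and $r$, and let $u:V\to[0,1]$ be the solution of
\begin{align}\label{eq u}
u(r)=1,\qquad u=0\ \text{ on }X,\qquad\Delta u=0\ \text{ on }V\setminus(X\cup\{r\}).
\end{align}
We extend $u$ linearly along the edges. Let $I_j:=\Delta u(x_j)\ge0$ be the current received at $x_j$. If several servers share a point, we attribute the current to one of them and set $I_j=0$ for the others. Neither $u$ nor the $I_j$ depend on the model, and
\[
I:=\sum_{j=1}^kI_j=-\Delta u(r)>0.
\]
The \emph{hitting algorithm} moves server $j$ to $r$ with probability $I_j/I$. Equivalently, it moves the first server hit by the random walk on the network started at $r$. It is memoryless, and it is the algorithm of \cite{CDRS93} run with the metric $R$ in place of $d$. Costs, however, are measured with $d$.

\begin{Theorem}\label{th graphs}
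For every $k\ge1$, the hitting algorithm is $(k+\beta)$-competitive on $(\Gamma,d)$ against adaptive online adversaries.
\end{Theorem}

The proof is given in Section \ref{se proof graphs}. The case $\beta=0$ is the theorem of \cite{CDRS93} for trees. For the circle, we obtain the following.

\begin{Corollary}
On a circle, serve each uncovered request by the first server found clockwise or by the first server found anticlockwise, with probabilities inversely proportional to the lengths of the two arcs. This memoryless algorithm is $(k+1)$-competitive against adaptive online adversaries.
\end{Corollary}

\subsection{Proof of the upper bound}

\subsubsection{Preliminary estimates}

We use the canonical measure $\nu$ of $\Gamma$, see \cite{Z93} and also \cite{CR93}. Given a model, $\nu$ is uniform on each edge $e$, with mass
\begin{align}\label{eq nu}
\nu(e):=1-\frac{R(e^-,e^+)}{\ell_e}=\frac{\ell_e}{\ell_e+S_e}.
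\end{align}
Here $S_e\in(0,\infty]$ is the effective resistance between $e^-$ and $e^+$ once $e$ is deleted, and the second equality is the parallel law. The quantity $\ell_e+S_e$ is the same for $e$ and for each piece of a subdivision of $e$, so $\nu$ does not depend on the model. By \eqref{eq foster},
\begin{align}\label{eq mass}
\nu(\Gamma)=|E|-(|V|-1)=\beta.
\end{align}

We now fix $X$ and $r\notin X$, with $u$ and $I_j$ as above, and we set
\[
\rho:=\sum_{j=1}^kI_jR(x_j,r).
\]
By \eqref{eq u}, in any model containing $X$ and $r$, and for any function $f$,
\begin{align}\label{eq pairing}
\sum_{j=1}^kI_j\big(f(x_j)-f(r)\big)=\sum_{v\in V}f(v)\Delta u(v).
\end{align}

\begin{Lemma}\label{le balayage}
In any model containing $X$ and $r$, we have
\begin{align}\label{eq rho}
\rho=2-2\sum_{v\in V}\kappa(v)u(v).
\end{align}
Moreover, for all $z\in\Gamma$,
\begin{align}\label{eq balayage}
\sum_{j=1}^kI_j\big(R(x_j,z)-R(r,z)\big)=2u(z)+\rho-2.
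\end{align}
\end{Lemma}

\begin{proof}
Take a model containing $X$, $r$ and $z$. We apply \eqref{eq pairing} to $f=R(\cdot,z)$, and use the symmetry of $\Delta$ together with \eqref{eq laplacian R}. The left-hand side of \eqref{eq balayage} then equals
\[
\sum_{v\in V}u(v)\,\Delta\big[R(\cdot,z)\big](v)=2u(z)-2\sum_{v\in V}\kappa(v)u(v).
\]
The choice $z=r$ gives \eqref{eq rho}, and \eqref{eq balayage} follows.
\end{proof}

The next estimate compares the true cost of a step with its cost for the metric $R$.

\begin{Lemma}\label{le cost}
We have
\begin{align}\label{eq cost}
\sum_{j=1}^kI_j\,d(x_j,r)\le\rho+2\int_\Gamma u\,\ud\nu.
\end{align}
\end{Lemma}

\begin{proof}
We fix a model containing $X$ and $r$.

\noindent 1. The function $f=d(\cdot,r)$ satisfies $|f(e^+)-f(e^-)|\le\ell_e$. From \eqref{eq pairing} and a summation by parts, we get
\begin{align}\label{eq total variation}
\sum_{j=1}^kI_j\,d(x_j,r)=-\sum_{e\in E}\frac{f(e^+)-f(e^-)}{\ell_e}\big(u(e^+)-u(e^-)\big)\le\sum_{e\in E}|u(e^+)-u(e^-)|.
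\end{align}

\noindent 2. For $0<t<1$, let $V_t:=\{v\in V:u(v)>t\}$. This set contains $r$ and no point of $X$. It induces a connected subgraph. Indeed, on a component not containing $r$, the function $u$ would be harmonic and larger than at every vertex adjacent to the component, which is impossible by the maximum principle. So at least $|V_t|-1$ edges have both endpoints in $V_t$, and the number $n_t$ of edges with exactly one endpoint in $V_t$ satisfies
\[
n_t\le\sum_{v\in V_t}\deg(v)-2(|V_t|-1)=2+\sum_{v\in V_t}(\deg(v)-2).
\]
Integrating over $t$, we obtain
\begin{align}\label{eq coarea}
\sum_{e\in E}|u(e^+)-u(e^-)|=\int_0^1n_t\,\ud t\le2+\sum_{v\in V}(\deg(v)-2)\,u(v).
\end{align}

\noindent 3. By \eqref{eq nu} and the definition of $\kappa$,
\[
\deg(v)-2=-2\kappa(v)+\sum_{e\ni v}\nu(e).
\]
The right-hand side of \eqref{eq coarea} is therefore equal to
\[
2-2\sum_{v\in V}\kappa(v)u(v)+\sum_{e\in E}\nu(e)\big(u(e^-)+u(e^+)\big)=\rho+2\int_\Gamma u\,\ud\nu,
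\]
where we used \eqref{eq rho} and the linearity of $u$ on each edge. Together with \eqref{eq total variation}, this proves \eqref{eq cost}.
\end{proof}

\subsubsection{A potential function}

For configurations $X$ and $A$, we define
\begin{align*}
W(X,A)&:=\min_{\pi}\sum_{i=1}^kR(x_i,a_{\pi(i)}),\\
Q(X)&:=\sum_{i<j}R(x_i,x_j),\qquad
\Psi(X):=\sum_{i=1}^k\int_\Gamma R(x_i,z)\,\nu(\ud z),
\end{align*}
where $\pi$ runs over the permutations of $\{1,\dots,k\}$. Our potential is
\begin{align*}
\Phi(X,A):=(k+\beta)\,W(X,A)+Q(X)+\Psi(X)\ge0.
\end{align*}
The function $kW+Q$ is the potential of \cite{CDRS93}. Let $X^j$ be the configuration obtained from $X$ by moving server $j$ to $r$, and set
\[
\cL F:=\sum_{j=1}^kI_j\big(F(X^j)-F(X)\big),
\]
so that $\cL F/I$ is the expected variation of $F$ when the algorithm serves $r$.

\begin{Lemma}\label{le drift}
If $r\in A$ and $r\notin X$, then
\begin{align*}
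\cL\Phi(\cdot,A)\le-\sum_{j=1}^kI_j\,d(x_j,r).
\end{align*}
\end{Lemma}

\begin{proof}
1. Take an optimal matching for $W(X,A)$, and let $x_s$ be matched to an entry of $A$ equal to $r$. In $X^j$, we match the server that has moved to this entry and, if $j\ne s$, we match $x_s$ to the former partner of $x_j$. The triangle inequality for $R$ gives, for all $j$,
\[
W(X^j,A)-W(X,A)\le R(x_j,x_s)-R(r,x_s).
\]
Since $u(x_s)=0$, identity \eqref{eq balayage} yields $\cL W(\cdot,A)\le\rho-2$.

\noindent 2. We have
\[
Q(X^j)-Q(X)=\sum_{i=1}^k\big(R(r,x_i)-R(x_j,x_i)\big)-R(r,x_j).
\]
Applying \eqref{eq balayage} at $z=x_1,\dots,x_k$, we get $\cL Q=k(2-\rho)-\rho$.

\noindent 3. Integrating \eqref{eq balayage} with respect to $\nu$ and recalling \eqref{eq mass}, we get
\[
\cL\Psi=\beta(2-\rho)-2\int_\Gamma u\,\ud\nu.
\]
When the three terms are added, the multiples of $2-\rho$ cancel and we are left with $\cL\Phi(\cdot,A)\le-\rho-2\int_\Gamma u\,\ud\nu$. We conclude by Lemma \ref{le cost}.
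\end{proof}

\subsubsection{Proof of Theorem \ref{th graphs}}\label{se proof graphs}

Let $X_n$ and $A_n$ be the configurations of the algorithm and of the adversary after $n$ requests. In round $n$, the adversary first moves from $A_{n-1}$ to a configuration $A_n$ containing the request. Since $R$ is a metric and $R\le d$,
\[
\Phi(X_{n-1},A_n)-\Phi(X_{n-1},A_{n-1})\le(k+\beta)(\ADV_n-\ADV_{n-1}).
\]
The algorithm then serves the request. If the request is not in $X_{n-1}$, we condition on the past and on the move of the adversary, and divide the inequality of Lemma \ref{le drift} by $I$. If it is in $X_{n-1}$, nothing moves. This gives
\[
\E\big[\ALG_n-\ALG_{n-1}+\Phi(X_n,A_n)-\Phi(X_{n-1},A_n)\big]\le0.
\]
The function $\Phi$ is bounded and nonnegative. Summing over $n\le N$, we obtain
\[
\E[\ALG_N]\le(k+\beta)\,\E[\ADV_N]+\Phi(X_0,A_0),
\]
which is \eqref{eq competitive}.\hfill$\Box$

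\subsection{Sharpness of the analysis}

The usual commute cost argument, see \cite{RS94,CDRS93}, shows that the constant of Theorem \ref{th graphs} is the right one for this algorithm.

\begin{Proposition}
Let $\Gamma$ be a metric graph. For all sufficiently large $k$, the hitting algorithm is not $\alpha$-competitive against adaptive online adversaries for any $\alpha<k+\beta$.
\end{Proposition}

\begin{proof}
For large $k$, there is a model with $k$ vertices in which every edge is a shortest path between its endpoints. We add a vertex $b$ on an edge, at a small distance $\varepsilon$ from its endpoint $a$. The resulting model $(V,E)$ has $|V|=k+1$ and $|E|=k+\beta$.

Place the servers of the algorithm on $k$ distinct vertices, and always request the remaining one. This vacant vertex then performs the random walk on the network, and each step along an edge $e$ costs $\ell_e$. The expected cost $f(v)$ of reaching $b$ from $v$ satisfies $f(b)=0$ and $\Delta f=-\deg$ on $V\setminus\{b\}$. With the Green functions of Appendix \ref{se electrical}, we thus have $f(a)=\sum_vg_b(a,v)\deg(v)$. By \eqref{eq green}, a round trip from $a$ to $b$ and back costs on average
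\[
\sum_{v\in V}\big(g_b(a,v)+g_a(b,v)\big)\deg(v)=2(k+\beta)R(a,b).
\]
The adversary occupies $V\setminus\{b\}$ while the vacant vertex travels from $a$ to $b$, and $V\setminus\{a\}$ while it travels back. It pays $2\varepsilon$ per round trip. By the renewal reward theorem, $\E[\ALG_N]/\E[\ADV_N]$ tends to $(k+\beta)R(a,b)/\varepsilon$, and both costs tend to infinity. Finally, \eqref{eq nu} gives $R(a,b)/\varepsilon=1-\nu([a,b])$, which tends to $1$ as $\varepsilon\to0$.
\end{proof}

\begin{Remark}
This proposition concerns the hitting algorithm only. On the circle, the best ratio of a memoryless algorithm against adaptive online adversaries lies between $k$ and $k+1$, and we do not determine it.
\end{Remark}

\appendix
\section{Appendix}

\subsection{Electrical identities}\label{se electrical}

We refer to \cite{LP16} for the standard facts on networks used in this paper. Let $c$ be a connected network on $V$. For $v,w\in V$, the Green function $g_w(\cdot,v)$ is the solution of $\Delta g=\1_{\{w\}}-\1_{\{v\}}$ with $g(w)=0$. It is nonnegative, and
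\begin{align}\label{eq green}
2g_w(y,v)=R(y,w)+R(v,w)-R(y,v).
\end{align}

\begin{Lemma}\label{le electrical}
i) Identity \eqref{eq laplacian R} holds.

\noindent ii) If $y,w,z$ are distinct and $c_{yz}>0$, then $R(y,z)<R(y,w)+R(w,z)$.
\end{Lemma}

\begin{proof}
1. By \eqref{eq green}, we have $R(w,z)-R(v,z)=R(w,v)-2g_v(w,z)$. We multiply by $c_{vw}$ and sum over $w$. Since $g_v(v,z)=0$,
\[
\sum_{w\ne v}c_{vw}\,g_v(w,z)=\Delta\big[g_v(\cdot,z)\big](v)=\1_{\{v\ne z\}}.
\]
Hence $\Delta[R(\cdot,z)](v)=2-2\kappa(v)-2\cdot\1_{\{v\ne z\}}$, which is \eqref{eq laplacian R}.

\noindent 2. The function $g=g_w(\cdot,z)$ is nonnegative and harmonic at $y$, and $g(z)=R(z,w)>0$. As $c_{yz}>0$, this forces $g(y)>0$. The claim follows from \eqref{eq green}.
\end{proof}

\subsection{Proof of Proposition \ref{pr fitted}}\label{se proof fitted}

Fix a point of $Y$, and let $L(c)$ be the matrix of $-\Delta$ with the row and the column of this point deleted. The map $c\mapsto L(c)$ is linear and injective, and $L(c)$ is positive definite exactly when $c$ is connected. The function
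\[
J(c):=\log\det L(c)-\sum_{\{y,z\}}c_{yz}\,d(y,z)
\]
is therefore strictly concave on the convex set of connected networks. It tends to $-\infty$ when $c$ approaches a disconnected network. It also does so when $c\to\infty$, because $\det L(c)$ is a polynomial and the distances are positive. So $J$ has a unique maximiser. By Kirchhoff's formula,
\[
\frac{\partial J}{\partial c_{yz}}=R(y,z)-d(y,z).
\]
The first order conditions under the constraints $c_{yz}\ge0$ are thus exactly \eqref{eq fitted}. By concavity, they characterise the maximiser.\hfill$\Box$

\end{document}
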